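# The Complexity of History-deterministic Context-free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logspace reductions, the complexity of the languages recognized by history-deterministic pushdown automata (HD-PDA), whose nondeterministic choices can be made correctly without knowing the rest of the input.

Our main result is that one fixed HD-PDA recognizes a LOGCFL-complete language. Hence, Cook's theorem on the space-efficient recognition of deterministic context-free languages extends to HD-PDA only if it extends to all context-free languages.

Moreover, we show that history-determinism does help with sequential time if the stack makes a single turn: the language of every one-turn HD-PDA can be decided in time $O(n\log n)$.

## 1. Introduction

Determinism makes context-free languages easy to recognize. The language of a deterministic pushdown automaton (DPDA) can be decided in linear time [Knu65], simultaneously in polynomial time and space $O(\log^2 n)$ [Coo79], and in logarithmic time on a parallel machine in which every memory cell has a single writer [DR00]. The last two bounds hold for all of LOGDCFL, the closure of these languages under logspace reductions [Sud78]. To our knowledge, none of them is known for nondeterministic pushdown automata (PDA). The corresponding class LOGCFL contains NL [Sud75], so extending Cook's theorem to PDA would solve directed reachability in polynomial time and polylogarithmic space.

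History-deterministic automata, also called good-for-games automata [HP06, Col09], lie between the two models. They may be nondeterministic, but a *resolver* has to find an accepting run on every word of the language while reading that word from left to right. Lehtinen and Zimmermann introduced history-deterministic pushdown automata on infinite words, and showed that they are more expressive than deterministic ones while games and universality remain decidable [LZ22]. Guha, Jecker, Lehtinen, and Zimmermann obtained the corresponding results for finite words, the setting considered here [GJLZ24]. Bedi and Lehtinen have since studied a hierarchy of classes between HD-PDA and PDA [BL25].

As an example, consider the language
$$\{a^i\#a^j\#b^k\# \mid k\le\max(i,j)\},$$
which separates HD-PDA from DPDA [GJLZ24]. An automaton pushes both blocks of $a$'s and chooses one of them to compare with the $b$'s. The resolver chooses the longer one, which is at least as good as the other for every continuation. So a single run suffices, and one may hope that such languages are as easy to recognize as deterministic ones.

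This basic question appears to have been open. The only bounds we are aware of are the inherited ones, which place the logspace closure of the class somewhere between LOGDCFL and LOGCFL. In particular, we know of no earlier NL-hard example.

The usual hard languages, such as Greibach's [Gre73], require choices whose correctness depends on letters still to come. It is tempting to announce the instance at the beginning of the input, so that the resolver can plan ahead. However, a word may announce one instance and then present another. If some run accepts such a word by luck, then the resolver has to accept it too. To notice the deviation, the automaton would have to compare the input with the announcement, but its only stack is occupied with solving the instance.

### Our contributions

We overcome this obstacle and show that the logspace closure of the history-deterministic context-free languages is all of LOGCFL.

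First, in Section 3, we show how a PDA can have a logspace property of its stack content certified without consuming that content. As in Hartmanis's classical encoding [Har67], a certificate is a computation of a Turing machine. We arrange the possible objections to a certificate in a lexicographic chain, so that one of them is best for every continuation. This generalizes the choice of a maximum in the example above.

Second, in Section 4, we schedule the evaluation of a circuit so that all runs, whatever they have guessed, have the same time stamp on top of their stacks. Thus, a certificate has the same effect on all of them. In Section 5, we combine the two constructions into an HD-PDA for a LOGCFL-complete language.

Third, in Section 6, we give an $O(n\log n)$ algorithm for one-turn HD-PDA. It needs no access to a resolver. For arbitrary one-turn PDA, which recognize the linear languages [GS66], the standard algorithm is quadratic. We do not settle the sequential time complexity of unrestricted HD-PDA. Table 1 summarizes the results.

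| | Logspace closure | Time, one turn | Time, in general |
|---|---|---|---|
| DPDA | LOGDCFL | $O(n)$ | $O(n)$ |
| HD-PDA | **LOGCFL** | $\boldsymbol{O(n\log n)}$ | $n^{\omega+o(1)}$ |
| PDA | LOGCFL | $O(n^2)$ | $n^{\omega+o(1)}$ |

*Table 1. Our results (in bold) and known bounds. The time bounds are upper bounds, and $\omega$ is the exponent of matrix multiplication [Val75].*

## 2. Preliminaries

The reversal of a word $w$ is $w^R$, and $u^{-1}L=\{v\mid uv\in L\}$. A relation on words is *rational* if it is computed by a nondeterministic finite transducer. We assume that each transition of a transducer reads at most one letter and writes at most one letter. Recall that the domain of a rational relation is regular, and that restricting it to a regular set preserves rationality.

A PDA $\mathcal P=(Q,\Sigma,\Gamma,q_I,\Delta,F)$ has configurations $(q,\gamma)$ with $q\in Q$ and $\gamma\in\Gamma^*\bot$. We write the top of the stack on the *left*. A transition $(q,X,a,q',\alpha)\in\Delta$ processes $a\in\Sigma\cup\{\varepsilon\}$, changes the state from $q$ to $q'$, and replaces the top symbol $X$ by a word $\alpha$ of length at most two. The bottom symbol $\bot$ is never removed or written elsewhere. Runs start in $(q_I,\bot)$ and are accepting if they end in a state of $F$.

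We use the definition of history-determinism from [GJLZ24]. A function $r\colon\Delta^*\times\Sigma\to\Delta$ *induces* a sequence of transitions on a word $w$: we repeatedly apply $r$ to the transitions taken so far and the first unprocessed letter, and stop when the last letter has been processed. The function is a *resolver* if it induces an accepting run on every $w\in L(\mathcal P)$. In this case, the run induced on a prefix of $w$ is a prefix of the run induced on $w$. An HD-PDA is a PDA that has a resolver, and HD-CFL is the class of their languages.

Let $\Sigma$ be linearly ordered. We write $u\prec v$ if $u=pau'$ and $v=pbv'$ for words $p,u',v'$ and letters $a<b$. In the *dictionary order*, which is linear, $u$ is at most $v$ if $u\prec v$ or $u$ is a prefix of $v$. Let ${\downarrow}z=\{v\in\Sigma^*\mid v\prec z\}$.

**Remark 2.1.** Let $z,z'\in\Sigma^*$.

1. If $z$ is at most $z'$ in the dictionary order, then ${\downarrow}z\subseteq{\downarrow}z'$.
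2. If $z\prec z'$, then $z\Sigma^*\subseteq{\downarrow}z'$.
3. No word with prefix $z$ is in ${\downarrow}z$.

All reductions are logspace many-one reductions. We freely use that logspace functions are closed under composition. Our hardness proof starts from the following characterization.

**Proposition 2.2** ([Ven91]). *Every language in LOGCFL is recognized by a logspace-uniform family of circuits of polynomial size and logarithmic depth, with binary conjunctions, unbounded disjunctions, and negations only at the inputs.*

## 3. Certifying the Stack Content

Fix an alphabet $B$ and a language $C\subseteq B^*$ that is decidable in logarithmic space. Our goal is to test whether a word $y$ on top of the stack is in $C$, and to keep $y$ if it is.

We begin by breaking a computation into injective steps.

**Lemma 3.1.** *There are an alphabet $A\supseteq B$, a finite set $M$ of injective rational partial functions on $A^*$, and a regular set $\Lambda\subseteq M^+$ with the following properties.*

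1. *A word $y\in B^*$ is in $C$ if and only if $f_1(f_2(\cdots f_k(y)\cdots))=\varepsilon$ for some $f_1\cdots f_k\in\Lambda$.*
2. *The last function of every sequence in $\Lambda$ is defined on all of $B^*$.*
3. *Given $y\in C$, such a sequence and all intermediate words can be computed in logarithmic space.*

*Proof.* Take a deterministic logspace machine deciding $C$, with a read-only input tape and a one-way infinite work tape. Write a configuration as a word consisting of the state, the input tape, a separator, and the visited part of the work tape, with the two scanned letters marked. The set $M$ contains the following functions.

- The function $\mathit{init}$ maps $y\in B^*$ to the initial configuration on $y$.
- There is a *step* for each combination of a nonhalting state, two scanned letters, and a bit telling whether the work head is on the last visited cell. It maps the configurations showing this combination to their successors. The combination determines what is overwritten, how the heads move, and whether a cell is appended. Hence, each step is injective.
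- The function $\mathit{test}$ is the identity on the words beginning with the accepting state.
- For every $a\in A$, there is an *erasure* mapping $ax$ to $x$.

All of them are injective and rational. Let $\Lambda=\text{erasures}^*\cdot\mathit{test}\cdot\text{steps}^*\cdot\mathit{init}$. The first two properties are immediate. For the third, simulate the machine, print its configurations, and finally print the suffixes of the last one. ∎

Let $\Sigma$ be an alphabet containing, as disjoint subsets, $A\cup\{\#\}$, a barred copy of $A\cup\{\#\}$, the set $M$, and $\{\bullet\}$. We extend barring to words letter by letter. Order $\Sigma$ linearly so that barring reverses the order on $A\cup\{\#\}$. Then, for distinct $x,x'\in A^*$, exactly one of $x\#\prec x'\#$ and $x'\#\prec x\#$ holds, and barring both words reverses this relation.

Intuitively, a certificate lists the intermediate words of Lemma 3.1 twice, once plain and once barred. A lexicographic comparison only yields an inequality, but the two copies together yield an equality.

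Formally, a *certificate* is a word
$$c=P_0\,f_1\,P_1\,f_2\cdots P_{k-1}\,f_k\,\bullet\qquad\text{with}\qquad P_i=x_i\#\;\overline{x_i'\#},$$
where $f_1\cdots f_k\in\Lambda$, $x_0=x_0'=\varepsilon$, and $x_i,x_i'$ are in the domain of $f_i$ for $1\le i<k$. The set $K$ of certificates is regular.

Given $y\in B^*$, put $x_k=x_k'=y$, and let $p_i$ be the prefix of $c$ preceding $P_{i-1}$. The *objections* to $(c,y)$ are the words
$$p_i\;f_i(x)\#\qquad\text{and}\qquad p_i\;x_{i-1}\#\;\overline{f_i(x)\#}\qquad\text{for }1\le i\le k\text{ and }x\in\{x_i,x_i'\}.$$

The relation between $cy$ and its objections is rational. Indeed, a transducer copies $c$ up to a guessed block $P_{i-1}$, and then either skips this block or copies only its first half. Next, it reads $f_i$, moves on to $x_i$ or $x_i'$, and writes the image under $f_i$, plain or barred as required.

Let $z(c,y)$ be the greatest word in the dictionary order among $c$ and the objections. We say that $c$ is *valid* for $y$ if $z(c,y)=c$, and *refuted* otherwise. No objection contains $\bullet$, so $c$ is not a prefix of an objection. Thus, $c$ is refuted if and only if $c\prec z(c,y)$.

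**Lemma 3.2.** *A word $y\in B^*$ has a valid certificate if and only if $y\in C$. In this case, one can be computed from $y$ in logarithmic space.*

*Proof.* Let $y\in C$, and take $x_i=x_i'$ to be the intermediate words provided by Lemma 3.1. Then $f_i(x_i)=x_{i-1}$ for every $i$, so every objection is a prefix of $c$. Hence, $c$ is valid.

Conversely, let $c$ be valid for $y$. We show by induction that $x_i=x_i'$ and $f_i(x_i)=x_{i-1}$ for $1\le i\le k$. We may assume $x_{i-1}=x_{i-1}'$, which holds by definition for $i=1$.

Let $x\in\{x_i,x_i'\}$ and $u=f_i(x)$. If $x_{i-1}\#\prec u\#$, then $c\prec p_i\,u\#$. If $u\#\prec x_{i-1}\#$, then $\overline{x_{i-1}'\#}\prec\overline{u\#}$, and so $c\prec p_i\,x_{i-1}\#\,\overline{u\#}$. Both contradict validity, so $u=x_{i-1}$. Thus $f_i(x_i)=f_i(x_i')=x_{i-1}$, and injectivity yields $x_i=x_i'$.

Altogether, $f_1(\cdots f_k(y)\cdots)=x_0=\varepsilon$, i.e., $y\in C$. ∎

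Next, we turn certificates into a subroutine for a PDA, which we call the *comparison*. Fix a regular prefix-free set $Y\subseteq B^*$ and a transducer $\mathcal T$ that computes the objections and has domain $KY$. The comparison is started with a stack content $cy\gamma$, where $c\in K$ and $y\in Y$. It has access to a *sink*, a final state that loops on every letter. It nondeterministically chooses one of two branches.

- **Replay.** Pop $c$ letter by letter, processing one input letter each time. Continue if the two letters are equal, move to the sink if the input letter is smaller, and block if it is greater. After matching $\bullet$, return.
- **Object.** Simulate $\mathcal T$, popping the letters it reads and matching the letters it writes with the input. When $\mathcal T$ writes a letter $b$, the automaton may instead store $b$, complete an accepting run of $\mathcal T$ by $\varepsilon$-transitions, and then process an input letter smaller than $b$ while moving to the sink. This branch never returns.

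**Lemma 3.3.** *Let $z=z(c,y)$ and let $v$ be the remaining input.*

1. *The comparison can reach the sink if and only if $v\in{\downarrow}z$.*
2. *It can return if and only if $c$ is a prefix of $v$. It has then processed $c$, and the stack content is $y\gamma$.*
3. *There is a strategy for its choices, depending only on $c$, $y$, the run so far, and the next letter, that reaches the sink on every $v\in{\downarrow}z$ and, if $c$ is valid, returns on every $v$ with prefix $c$.*

*Proof.* The first branch reaches the sink exactly on ${\downarrow}c$. Since $KY$ is prefix-free, an accepting run of $\mathcal T$ pops exactly $cy$. Hence, the second branch can reach the sink exactly on the union of the sets ${\downarrow}z'$ over all objections $z'$. By Remark 2.1(1), the union of all these sets is ${\downarrow}z$. This proves the first claim, and the second one is immediate.

For the third claim, replay if $c$ is valid. Otherwise, follow a fixed accepting run of $\mathcal T$ on $cy$ with output $z$, and leave for the sink as soon as the next input letter is smaller than the letter to be written. ∎

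Note that if $c$ is refuted, then every continuation on which the comparison returns is in ${\downarrow}z$, due to Remark 2.1(2). So the resolver loses nothing by objecting.

## 4. Scheduling a Circuit on a Stack

An *instance* is a tuple $G=(n,d,V_0,R)$ with $V_0\subseteq\{1,\dots,n\}$ and $R\subseteq\{1,\dots,n\}^3$, where $n$ and $2^d$ are written in unary. Define
$$V_{j+1}=\{g\mid (g,h,h')\in R\text{ for some }h,h'\in V_j\}.$$
We say that $G$ is *positive* if $1\in V_d$.

**Lemma 4.1.** *Deciding whether an instance is positive is LOGCFL-hard.*

*Proof.* Take a circuit as in Proposition 2.2 together with an input. Number its gates so that $1$ is the output, and let $d$ be a logarithmic bound on its depth. Let $V_0$ contain the true input literals. Let $R$ contain $(g,g,g)$ for $g\in V_0$, the triple $(g,h,h')$ for every conjunction $g=h\wedge h'$, and $(g,h,h)$ for every disjunction $g$ and each of its inputs $h$. By induction, $V_j$ contains only true gates and contains all true gates of depth at most $j$. ∎

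A PDA would verify positivity by a depth-first search for a proof tree, with the pending gates on its stack. We slow this search down so that it follows a fixed schedule. Every node of the proof tree receives one time slot per gate, and a run waits for the slot of the gate that it wants to prove.

Formally, a *slot* of $G$ is a pair $(\nu,g)$, where $\nu\in\{0,1\}^{\le d}$ is a node of the complete binary tree of depth $d$, and $1\le g\le n$. Slots are ordered first by the preorder on nodes and then by $g$. The slots whose node extends $\nu$ form an interval $I_\nu$.

For every slot $t$, there are two *tokens*, $\mathsf{wait}(t)$ and $\mathsf{call}(t)$. The *span* of $\mathsf{wait}(t)$ is $\{t\}$. The span of $\mathsf{call}(\nu,g)$ is the interval from $(\nu,g)$ to the end of $I_\nu$. A sequence of tokens *tiles* an interval if their spans, read from left to right, partition it in increasing order. Define
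$$\begin{aligned}
\mathit{task}(\nu,g)&=\mathsf{wait}(\nu,1)\cdots\mathsf{wait}(\nu,g-1)\,\mathsf{call}(\nu,g),\\
\mathit{rest}(\nu,g)&=\mathsf{wait}(\nu,g+1)\cdots\mathsf{wait}(\nu,n).
\end{aligned}$$
Note that $\mathit{task}(\nu,g)$ tiles $I_\nu$.

The *offer* at a slot $t=(\nu,g)$ is the following list of token sequences, called its *entries*.

- If $|\nu|=d$, it has the single entry $\mathit{rest}(\nu,g)$ if $g\in V_0$, and no entry otherwise.
- If $|\nu|<d$, it has the entry $\mathit{rest}(\nu,g)\,\mathit{task}(\nu0,h)\,\mathit{task}(\nu1,h')$ for every $(g,h,h')\in R$, in lexicographic order of $(h,h')$.

Finally, we rewrite token sequences at their left end by
$$\mathsf{wait}(t)\,\sigma\to\sigma\qquad\text{and}\qquad\mathsf{call}(t)\,\sigma\to e\,\sigma\quad\text{for every entry $e$ of the offer at $t$.}$$

**Lemma 4.2.**

1. *Let $\sigma_0$ tile the interval $t_1<\dots<t_N$, and let $\sigma_0\to\dots\to\sigma_i$. Then $i\le N$. If $i=N$, then $\sigma_i$ is empty. Otherwise, its first token belongs to the slot $t_{i+1}$.*
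2. *We have $\mathsf{call}(\nu,g)\to^*\varepsilon$ if and only if $g\in V_{d-|\nu|}$.*

*Proof.* Every entry of the offer at $t$ tiles the span of $\mathsf{call}(t)$ without its first slot $t$. Hence, every rewriting step removes exactly the first slot from the tiled interval, and $\sigma_i$ tiles $\{t_{i+1},\dots,t_N\}$. This proves the first claim.

A sequence can be rewritten to $\varepsilon$ if and only if each of its tokens can, and this is always possible for $\mathsf{wait}$-tokens. So the second claim follows by induction on $d-|\nu|$. ∎

Thus, the slot of the first token depends only on the number of steps taken, and not on the entries chosen.

## 5. History-deterministic Pushdown Automata are as Hard as Nondeterministic Ones

We are now ready to prove our main result.

**Theorem 5.1.** *There is an HD-PDA whose language is LOGCFL-complete.*

Intuitively, the automaton keeps a token sequence on its stack and performs one rewriting step per round. The input supplies the offer for the current slot, together with a certificate that this offer matches the time stamp of the top token. By Lemma 4.2(1), this stamp is the same for all runs. Hence, an input that deviates from the schedule is treated alike by all surviving runs, and the resolver only has to survive as long as possible.

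Formally, let $B=\{0,1,\mathtt{;},\mathsf{wait},\mathsf{call},/,\diamond\}$ and define the regular sets
$$S=\{0,1\}^*\,\mathtt{;}\qquad\text{and}\qquad O=\big((\{\mathsf{wait},\mathsf{call}\}\,S)^*\,/\big)^*\,\diamond.$$
For a slot $t$ of an instance $G$, the *stamp* $\langle t\rangle\in S$ is a standard encoding of the pair $(G,t)$. In particular, every stamp contains the whole instance. A token is written as its *flag*, $\mathsf{wait}$ or $\mathsf{call}$, followed by its stamp. The offer at $t$, with entries $e_1,\dots,e_k$, is written as $o_t=e_1/\cdots e_k/\diamond\in O$.

The language
$$C=\{o_t\langle t\rangle\mid t\text{ is a slot of some instance}\}$$
is decidable in logarithmic space, as $o_t$ can be computed from $\langle t\rangle$ in logarithmic space. We apply Section 3 to $C$ and the prefix-free set $Y=OS$, and let $\Sigma$ contain two further letters, $!$ and $\dashv$.

A *remnant* is a word consisting of $/$ followed by a word of $OS$. Remnants are the unused parts of earlier offers. The automaton $\mathcal P$ has a distinguished *home* state, in which its stack is a concatenation of tokens and remnants. Such a *home configuration represents* the token sequence obtained by deleting the remnants.

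Initially, $\mathcal P$ processes a word $s^R\,!$ with $s\in S$, creates the stack content $\mathsf{call}\,s\,\bot$, and moves to the home state. From there, it proceeds as follows.

1. Pop all remnants on top of the stack. This is deterministic, as a remnant begins with $/$ and ends at the first semicolon after its $\diamond$. If the stack is now empty, process $\dashv$ and move to a final state without outgoing transitions. Otherwise, pop the top flag and store it. Let $s\in S$ be the word now on top.
2. Process a word $(co)^R\,!$ with $c\in K$ and $o\in O$, pushing every letter but the last. The format is regular and is checked deterministically. The stack now begins with $c\,o\,s$.
3. Run the comparison. If it returns, then the stack begins with $o\,s$.
4. If the stored flag is $\mathsf{wait}$, pop $o\,s$. If it is $\mathsf{call}$, choose an entry $e_j$ of $o$ and pop $e_1/\cdots e_{j-1}/$, blocking if there is no entry. The stack then begins with $e_j$, followed by a remnant. Move to the home state.

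All pops in Steps 1 and 4 are $\varepsilon$-transitions. The only final states are the sink and the one reached in Step 1.

A *proper round* for a slot $t$ is a word $(c\,o_t)^R\,!\,c$, where $c$ is a valid certificate for $o_t\langle t\rangle$.

**Lemma 5.2.** *Consider a home configuration representing a sequence $\sigma$ whose first token belongs to the slot $t$.*

1. *If $v=\rho v'$ for a proper round $\rho$ for $t$, then $v$ is accepted from this configuration if and only if $v'$ is accepted from one of the home configurations reached by processing $\rho$. The sequences these represent are exactly the $\sigma'$ with $\sigma\to\sigma'$.*
2. *If $v$ does not begin with a proper round for $t$, then $v$ is accepted from this configuration if and only if $v=(co)^R\,!\,v'$ for some $c\in K$, $o\in O$, and $v'\in{\downarrow}z(c,o\langle t\rangle)$.*

*Proof.* For the first claim, let $\rho=(c\,o_t)^R\,!\,c$. As $c$ is valid, we have $z(c,o_t\langle t\rangle)=c$. The input at the start of the comparison has the prefix $c$, so the sink cannot be reached, by Lemma 3.3(1) and Remark 2.1(3). The comparison can return, and Step 4 then performs exactly one rewriting step, with any entry of $o_t$ available.

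For the second claim, words of the stated form are accepted by Lemma 3.3(1). Conversely, let $v$ be accepted. Step 2 forces $v=(co)^R\,!\,v'$, and this decomposition is unique. Let $z=z(c,o\langle t\rangle)$. If the accepting run reaches the sink during this comparison, then $v'\in{\downarrow}z$.

Otherwise, the comparison returns, so $c$ is a prefix of $v'$. If $c$ were valid, then Lemma 3.2 would give $o\langle t\rangle\in C$, i.e., $o=o_t$, and $v$ would begin with a proper round. Hence $c\prec z$, and $v'\in{\downarrow}z$ by Remark 2.1(2). ∎

Note that the condition in the second claim depends on the configuration only through $t$.

**Lemma 5.3.** *The automaton $\mathcal P$ is history-deterministic.*

*Proof.* Nondeterminism occurs only in Steps 3 and 4. In Step 3, the resolver always uses the strategy of Lemma 3.3(3). Every word of $L(\mathcal P)$ begins with some $s^R\,!$, and we distinguish two cases.

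First, assume $s$ is not a stamp. Then no word $os$ is in $C$, so every certificate in the first round is refuted. By Lemma 3.3 and Remark 2.1(2), every accepted word has the form $s^R\,!\,(co)^R\,!\,v'$ with $v'\in{\downarrow}z(c,os)$. On all of these, the resolver reaches the sink.

Now, assume $s=\langle t_1\rangle$, and let $t_1<\dots<t_N$ be the span of $\sigma_0=\mathsf{call}(t_1)$. Having seen $s$, the resolver knows the instance. It fixes a rewriting sequence $\sigma_0\to\dots\to\sigma_\ell$ of maximal length, which exists by Lemma 4.2(1). In the $j$-th execution of Step 4, for $j\le\ell$, it chooses $\sigma_j$. All other choices are arbitrary.

Let $w\in L(\mathcal P)$, and write
$$w=s^R\,!\;\rho_1\cdots\rho_i\;v,$$
where each $\rho_j$ is a proper round for $t_j$ and $i\le N$ is maximal. By Lemmas 4.2(1) and 5.2(1), applied inductively, $v$ is accepted from a home configuration representing some $\sigma$ that is reachable from $\sigma_0$ in exactly $i$ steps. Therefore $i\le\ell$. Moreover, $v$ is nonempty, as no home configuration accepts $\varepsilon$.

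The certificates in $\rho_1,\dots,\rho_i$ are valid, so the resolver replays them. Thus, its run reaches a home configuration representing $\sigma_i$, with $v$ still to be processed.

If $i=N$, then $\sigma$ and $\sigma_i$ are both empty. Hence $v={\dashv}$, and the resolver's run accepts.

If $i<N$, then the first tokens of $\sigma$ and $\sigma_i$ both belong to $t_{i+1}$. By maximality of $i$, the word $v$ does not begin with a proper round for $t_{i+1}$. So Lemma 5.2(2), applied to $\sigma$, yields $v=(co)^R\,!\,v'$ with $v'\in{\downarrow}z(c,o\langle t_{i+1}\rangle)$. The resolver's run starts its comparison with $c\,o\,\langle t_{i+1}\rangle$ on top of the stack, and therefore reaches the sink by Lemma 3.3(3).

In each case, the accepting run ends with a transition processing a letter, as required. ∎

*Proof of Theorem 5.1.* The language $L(\mathcal P)$ is context-free and thus in LOGCFL. By Lemmas 4.1 and 5.3, it remains to reduce positivity to $L(\mathcal P)$.

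Given an instance $G$, let $t_1<\dots<t_N$ be all its slots. Then $N=n(2^{d+1}-1)$ is polynomial in the size of $G$, the first slot is $t_1=(\varepsilon,1)$, and $\mathsf{call}(t_1)$ spans all slots. By Lemma 3.2, we can compute in logarithmic space a proper round $\rho_j$ for each $t_j$, and hence the word
$$w_G=\langle t_1\rangle^R\,!\;\rho_1\cdots\rho_N\,{\dashv}.$$
By Lemmas 4.2(1) and 5.2(1), $w_G$ is accepted if and only if $\mathsf{call}(t_1)$ can be rewritten $N$ times, i.e., if and only if $\mathsf{call}(t_1)\to^*\varepsilon$. By Lemma 4.2(2), this is equivalent to $1\in V_d$. ∎

Recall that SC is the class of languages decidable simultaneously in polynomial time and polylogarithmic space. It is closed under logspace reductions, as are the other classes named below.

**Corollary 5.4.** *A class closed under logspace reductions contains HD-CFL if and only if it contains LOGCFL. In particular:*

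1. *HD-CFL $\subseteq$ LOGDCFL if and only if LOGDCFL $=$ LOGCFL.*
2. *HD-CFL $\subseteq$ SC if and only if LOGCFL $\subseteq$ SC, in which case NL $\subseteq$ SC.*
3. *For every $e\ge1$, all languages in HD-CFL are decidable in space $O(\log^e n)$ if and only if all context-free languages are.*

## 6. One-turn Automata

The automaton of Section 5 alternates between pushing and popping in every round. In this section, we consider automata that switch only once. A PDA is *one-turn* if its states are partitioned into *up states*, including the initial one, and *down states* such that:

- transitions between up states do not decrease the stack height, and
- every other transition leads to a down state and does not increase the stack height.

The example in the introduction is recognized by such an HD-PDA.

**Theorem 6.1.** *The language of every one-turn HD-PDA can be decided in time $O(n\log n)$ on a random-access machine.*

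Intuitively, the stacks that can be built on a given input form a graph of linear size, as in Lang's simulation of nondeterministic parsers [Lan74]. On this graph, the popping phase is a finite automaton. History-deterministic finite automata can be determinized by deleting transitions [BKS17], and our task is to find the right transitions quickly. To this end, we avoid testing language inclusion and compute a linear ranking that is merely compatible with it.

Let $\mathcal N$ be a nondeterministic finite automaton with $\varepsilon$-transitions over a fixed alphabet. Let $L(x)$ be the language accepted from the state $x$, and call $x$ *accepting* if $\varepsilon\in L(x)$. Let $D(x,a)$ be the set of states reached from $x$ by $\varepsilon$-transitions followed by one $a$-transition. We assume that these sets are nonempty.

A set $H$ of states is *faithful* if for every $x\in H$ and every letter $a$, there is an $x'\in D(x,a)\cap H$ with $L(x')=a^{-1}L(x)$. A state is *good* if it belongs to a faithful set.

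The next lemma uses the partition refinement of Hopcroft [Hop71] and of Paige and Tarjan [PT87]. Ordered partitions were used by Becker et al. to sort Wheeler automata [BCC+23].

**Lemma 6.2.** *If $\mathcal N$ has $m$ states and transitions, one can compute in time $O(m\log m)$ an integer $\mathrm{rk}(x)$ for every state $x$, and a state $\mathrm{best}(x,a)$ of maximal rank in every $D(x,a)$, with the following properties.*

1. *If $x$ is good and $L(y)\subseteq L(x)$, then $\mathrm{rk}(y)\le\mathrm{rk}(x)$.*
2. *If $\mathrm{rk}(x)=\mathrm{rk}(y)$, then both or neither are accepting, and $\mathrm{best}(x,a)$ and $\mathrm{best}(y,a)$ have the same rank for every $a$.*

*Proof.* We maintain a linearly ordered partition of the states into *blocks*. The rank of a state is the position of its block. Initially, the nonaccepting states are placed below the accepting ones, so the first property holds.

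A *split* is given by a letter $a$ and an upward closed union $U$ of blocks. It divides every block, placing the states $x$ with $D(x,a)\cap U\neq\emptyset$ directly above the others.

Splits preserve the first property. Indeed, let $x$ be good, $L(y)\subseteq L(x)$, and $y'\in D(y,a)\cap U$. There is a good $x'\in D(x,a)$ with $L(x')=a^{-1}L(x)\supseteq L(y')$. Then $\mathrm{rk}(y')\le\mathrm{rk}(x')$ before the split, so $x'\in U$. Hence, $y$ is not placed above $x$.

It remains to establish the second property by splits within the time bound. Consider the graph whose nodes are the states and the pairs $(x,a)$. It has an edge from $(x,a)$ to $(x',a)$ for every $\varepsilon$-transition from $x$ to $x'$, and from $(x,a)$ to $x'$ for every $a$-transition from $x$ to $x'$. Contract its strongly connected components, replace large out-degrees by binary trees, and add for each pair $(x,a)$ a private node $h(x,a)$ pointing to its component. We obtain an acyclic graph of size $O(m)$ and out-degree at most two. Every node reaches a state, and the states reachable from $h(x,a)$ are those in $D(x,a)$.

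We group consecutive blocks into *parts*, starting with a single part. The *region* $J^+$ of a part $J$ consists of the nodes for which $J$ is the highest reachable part. We maintain the following invariant: if $x$ and $y$ are in the same block, then $h(x,a)$ and $h(y,a)$ are in the same region for every $a$.

While some part $J$ has at least two blocks, divide it into its lowest block $J_0$ and the remainder $J_1$. This divides $J^+$ into $J_0^+$ and $J_1^+$. For every letter, perform the split whose set $U$ consists of $J_1$ and all higher parts. It separates two states $x,y$ of a block exactly if one of $h(x,a),h(y,a)$ is in $J_0^+$ and the other is in $J_1^+$. So the invariant is restored. At the end, every part is a single block, and the invariant yields the second property. The states $\mathrm{best}(x,a)$ are then found by one pass over the acyclic graph.

For the running time, give each node a weight of one plus its in-degree. A path between two nodes of $J^+$ stays in $J^+$. Hence, $J_1^+$ is found by a backward search from $J_1$ within $J^+$. By acyclicity, $J_0^+$ is found by a backward search from $J_0$ that adds a node of $J^+$ once all its successors in $J^+$ have been added. Each search takes time proportional to the weight of the set it finds.

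Run the two searches in alternation until one of them finishes, and relabel only the nodes that it has found. The splits are carried out by moving the states $x$ for which $h(x,a)$ has been found into adjacent new blocks. With linked lists for blocks and parts, and a work list of the parts having several blocks, the whole iteration takes time proportional to the smaller of the weights of $J_0^+$ and $J_1^+$. A node is on the lighter side $O(\log m)$ times, so the total time is $O(m\log m)$. ∎

*Proof of Theorem 6.1.* Fix a one-turn HD-PDA with language $L$ and resolver $r$. Let $w=a_1\cdots a_n$ be the input. We first construct a finite automaton $\mathcal N$ of size $O(n)$.

A *point* is a triple $v=(q,X,i)$ such that $q$ is an up state and some configuration $(q,X\gamma)$ is reachable by processing $a_1\cdots a_i$. Let $\beta(v)$ be the set of all such $\gamma$. Draw an edge with label $Z\in\Gamma\cup\{\bot,\varepsilon\}$ from $(q,X,i)$ to $(q',X',i')$ if a transition from $q$ to the up state $q'$ processes $a_{i+1}\cdots a_{i'}$ and replaces $X$ by $X'Z$. Here, $i'\in\{i,i+1\}$.

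Runs ending in up states never pop, so a graph search finds all points and edges in linear time. Moreover, $\beta(v)$ is the set of label sequences of the paths from the initial point $(q_I,\bot,0)$ to $v$, read backwards.

The states of $\mathcal N$ are the triples $x=(q,\alpha,v)$ with $q\in Q$, $\alpha\in\Gamma\cup\{\bot,\varepsilon\}$, and a point $v$. Such a state is final if $q\in F$, and it stands for the nonempty set $[x]=\{(q,\alpha\gamma)\mid\gamma\in\beta(v)\}$. There are two kinds of transitions:

- an $a$-transition from $(q,X,v)$ to $(q',\alpha,v)$ for every $(q,X,a,q',\alpha)\in\Delta$ with a down state $q'$, and
- an $\varepsilon$-transition from $(q,\varepsilon,v')$ to $(q,Z,v)$ for every edge from $v$ to $v'$ with label $Z$.

We add a rejecting trap state, to which every state has a transition on every letter. Let $E_i$ be the set of states $(q,X,v)$ with $v=(q,X,i)$. Its size is bounded by a constant.

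Call a state $x$ other than the trap *$u$-reachable* if every configuration in $[x]$ is reachable by processing $u$. Then $L(x)\subseteq u^{-1}L$. The states in $E_i$ are $a_1\cdots a_i$-reachable. Two further facts follow directly from the construction.

- (a) A path of $\mathcal N$ that reads $u'$ and avoids the trap leads from a $u$-reachable state to a $uu'$-reachable one.
- (b) Let $\kappa\in[x]$. Every run from $\kappa$ to some $\kappa'$ that uses only transitions into down states is matched by a path of $\mathcal N$ reading the same word from $x$ to some $x'$ with $\kappa'\in[x']$. If the run ends by processing a letter, then so does the path.

For (b), whenever the top symbol is needed after a pop, follow the edges backwards to the one that pushed it.

Next, we identify good states. Let $H$ consist of the trap and all states $x$ with the following property for some word $u$ with $u^{-1}L\ne\emptyset$: the state $x$ is $u$-reachable, and $[x]$ contains the last configuration of the run induced by $r$ on $u$, whose state is a down state. As $r$ is a resolver, (b) gives $L(x)=u^{-1}L$.

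The set $H$ is faithful. If $(ua)^{-1}L$ is empty, we choose the trap as the $a$-successor of $x$. Otherwise, we extend the induced run to $ua$, and (a) and (b) provide a successor in $D(x,a)\cap H$.

The algorithm applies Lemma 6.2 to $\mathcal N$ and then proceeds greedily. Let $g_0$ be the trap, and let $g_i$ be a state of maximal rank among the states $\mathrm{best}(x,a_i)$ with $x\in\{g_{i-1}\}\cup E_{i-1}$. The algorithm accepts if $\{g_n\}\cup E_n$ contains an accepting state. It takes time $O(n\log n)$.

By (a), every $g_i$ is the trap or $a_1\cdots a_i$-reachable. Hence,
$$L(g_i)\subseteq(a_1\cdots a_i)^{-1}L,$$
and the algorithm accepts only words of $L$.

Conversely, let $w\in L$, and let $\kappa_i$ be the last configuration of the run induced by $r$ on $a_1\cdots a_i$. If $\kappa_n$ has an up state, then $E_n$ contains a final state and we are done. Otherwise, let $j\ge1$ be minimal such that $\kappa_j$ has a down state. The last configuration of the run with an up state is reached after exactly $j-1$ letters, so it is in $[e]$ for some $e\in E_{j-1}$.

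By (b), there are states $x_j\in D(e,a_j)$ and $x_{i+1}\in D(x_i,a_{i+1})$ for $j\le i<n$ such that $\kappa_i\in[x_i]$ for all $i\ge j$. By (a), each $x_i$ is in $H$, with $L(x_i)=(a_1\cdots a_i)^{-1}L$. Thus, Lemma 6.2(1) yields $\mathrm{rk}(g_i)\le\mathrm{rk}(x_i)$.

Equality follows by induction. We have $\mathrm{rk}(g_j)\ge\mathrm{rk}(\mathrm{best}(e,a_j))\ge\mathrm{rk}(x_j)$. If $g_i$ and $x_i$ have the same rank, then Lemma 6.2(2) gives
$$\mathrm{rk}(g_{i+1})\ge\mathrm{rk}(\mathrm{best}(g_i,a_{i+1}))=\mathrm{rk}(\mathrm{best}(x_i,a_{i+1}))\ge\mathrm{rk}(x_{i+1}).$$
So $g_n$ has the same rank as the accepting state $x_n$, and is therefore accepting. ∎

## 7. Conclusion

We have shown that, up to logspace reductions, history-deterministic pushdown automata are as hard to evaluate as nondeterministic ones. Thus, although they share the decidability of games and universality with DPDA, they do not share Cook's simultaneous time and space bound unless all context-free languages do. On the positive side, the languages of one-turn HD-PDA can be decided in time $O(n\log n)$.

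Several questions remain.

- Can every language in HD-CFL be decided in near-linear, or at least quadratic, time? Our reduction has a polynomial blow-up, so it does not transfer fine-grained lower bounds. Our algorithm relies on the absence of pushes after the turn.
- Does Theorem 5.1 hold for automata without $\varepsilon$-transitions? We use them both for objections and for discarding remnants.
- Is there a one-turn HD-PDA with an NL-complete language, as there is for one-turn PDA [Sud75]?
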